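\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\def\eps{\varepsilon}
\def\C{\mathbb C}
\def\D{\mathbb D}
\def\dimP{\operatorname{dim_P}}
\def\dimUB{\operatorname{\overline{dim}_B}}
\def\area{\operatorname{area}}
\def\dist{\operatorname{dist}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title[Packing dimension of Julia and escaping sets]
{A short proof of Bergweiler's theorem on the packing dimension of
Julia and escaping sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $f$ be a transcendental entire function whose Fatou components are
all simply connected. Bergweiler proved that the escaping points in the
Julia set of $f$ form a set of packing dimension~$2$, provided $f$ does
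not grow too slowly. We give a short proof based on Koebe's one quarter
theorem and Green's formula. It needs no growth hypothesis. As a
consequence, the escaping set of every transcendental entire function
has packing dimension~$2$.
\end{abstract}
\maketitle

\section{Introduction and results}\label{intro}
Let $f$ be a transcendental entire function, with iterates $f^n$. The
largest open set in which the iterates are normal is the Fatou set
$F(f)$, and $J(f):=\C\setminus F(f)$ is the Julia set. The points whose
orbits tend to $\infty$ make up the escaping set $I(f)$, first studied
in general by Eremenko~\cite{Eremenko89}. Background on these sets can
be found in~\cite{Bergweiler93,BR}.

We write $\dimUB X$ for the upper box dimension of a bounded set
$X\subset\C$. It does not change when $X$ is replaced by its closure.
The packing dimension of an arbitrary set $X\subset\C$ is given by
\begin{equation}\label{packing}
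\dimP X=\inf\Big\{\sup_j \dimUB X_j:\
X\subset\bigcup_{j=1}^\infty X_j,\ X_j\text{ bounded}\Big\};
\end{equation}
see~\cite[Chapter~3]{Falconer}.

Rippon and Stallard~\cite[Theorem~1.1]{RS05} determined the packing
dimension of the Julia set for the Eremenko--Lyubich class $\mathcal B$,
that is, for transcendental entire functions whose critical and finite
asymptotic values form a bounded set.
\begin{theorema}
The Julia set of every function in $\mathcal B$ has packing
dimension~$2$.
\end{theorema}
Bergweiler~\cite[Theorem~1.1]{Bergweiler12} extended this to a much
larger class. His result involves the maximum modulus
$M(r):=\max_{|z|=r}|f(z)|$.
\begin{theoremb}
Suppose that the transcendental entire function $f$ has no multiply
connected Fatou component and that
\begin{equation}\label{growth}
\liminf_{r\to\infty}\frac{\log\log M(r)}{\log\log r}=\infty.
\end{equation}
Then $\dimP(I(f)\cap J(f))=2$.
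\end{theoremb}
The proof in~\cite{Bergweiler12}, the only one known to us, builds on
work of Bergweiler and Karpi\'nska~\cite{BK}. It uses Nevanlinna theory,
the Fuchs--Macintyre lemma and a Borel type growth lemma to find many
disks in which $f'/f$ is controlled. The Ahlfors islands theorem then
supplies inverse branches, whose compositions are estimated and counted.
With the same tools Cui~\cite{Cui} recently showed that $I(f)\cap J(f)$
has Hausdorff dimension~$2$ if $f$ has finite order and is bounded on a
curve tending to~$\infty$.

We give a proof of Theorem~B which needs none of these tools. It also
shows that~\eqref{growth} is superfluous.
\begin{theorem}\label{thm1}
Let $f$ be a transcendental entire function without multiply connected
Fatou components. Then $\dimP(I(f)\cap J(f))=2$.
\end{theorem}
By a theorem of Baker~\cite[Theorem~3.1]{Baker84}, a multiply connected
Fatou component lies in $I(f)$. As such a component is open, we obtain
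the following result, which is proved in~\cite{Bergweiler12} under the
hypothesis~\eqref{growth}.
\begin{cor}\label{cor1}
For every transcendental entire function $f$ we have $\dimP I(f)=2$.
\end{cor}
The remaining hypothesis in Theorem~\ref{thm1} cannot be dropped, since
Bishop~\cite{Bishop} and Burkart~\cite{Burkart} constructed
transcendental entire functions with $\dimP J(f)<2$. Their examples have
multiply connected Fatou components, and the theorem shows that this is
unavoidable. The analogous statement for Hausdorff dimension fails even
in~$\mathcal B$; see~\cite{RempeStallard}.

Our proof does not construct a Cantor set. We consider the boundary $K$
of a level of the fast escaping set, in the sense of Rippon and
Stallard~\cite{RS12}. For $\zeta\in K$, Koebe's theorem bounds the
logarithmic derivative of $f^n/f^n(\zeta)-1$ by $4/\dist(z,K)$,
independently of~$n$. If $K$ had upper box dimension less than $2$
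near~$\zeta$, this would force these functions to be uniformly bounded
there (Lemma~\ref{bounded}). It is easy to see that they are not. As
in~\cite{Bergweiler12,BK}, the underlying idea is that a logarithmic
derivative must be large on a set of substantial area. The saving comes
from applying it to the iterates in one fixed disk, rather than to $f$
in large annuli, so that nothing has to be pulled back.

Apart from textbook analysis, the proof of Theorem~\ref{thm1} uses only
that $J(f)\neq\emptyset$ and that $f$ maps each of the sets $F(f)$ and
$J(f)$ into itself~\cite{Bergweiler93}.

\section{Preliminary lemmas}\label{prelim}
We put $D(a,r):=\{z:|z-a|<r\}$ and $\D:=D(0,1)$. Integrals over plane
sets are taken with respect to area. The first lemma is a standard
consequence of Koebe's one quarter theorem.
\begin{lemma}\label{koebe}
Let $\Omega\subset\C$ be an open set whose components are simply
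connected, let $w\in\C\setminus\Omega$ and let $g:D(a,r)\to\Omega$ be
holomorphic. Then
\begin{equation}\label{k1}
r|g'(a)|\leq 4|g(a)-w|
\end{equation}
and
\begin{equation}\label{k2}
|g(z)-w|\leq 81|g(a)-w|\quad\text{for}\ |z-a|\leq 2r/3.
\end{equation}
\end{lemma}
\begin{proof}
Let $\varphi$ map $\D$ conformally onto the component of $\Omega$
containing the image of $g$, with $\varphi(0)=g(a)$. Schwarz's lemma,
applied to $\varphi^{-1}\circ g$, and Koebe's theorem give
$r|g'(a)|\leq|\varphi'(0)|\leq 4|g(a)-w|$. Using this in the disk
$D(z,r-|z-a|)$ we find that $|g'(z)/(g(z)-w)|\leq 4/(r-|z-a|)$, and
\eqref{k2} follows by integrating along a radius.
\end{proof}

The second lemma is the main step. It is in the spirit of Domar's
criterion~\cite{Domar} for the local boundedness of subharmonic
functions, but its hypothesis concerns derivatives. The proof combines
two classical devices, namely Caccioppoli's inequality and the weighted
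maximum familiar from proofs of Bloch's theorem.
\begin{lemma}\label{bounded}
Let $a\in\C$ and $r>0$, and let $K\subset\C$ be a non-empty set with
$\dimUB(K\cap D(a,2r))<2$. Let $\mathcal G$ be a family of entire
functions which is uniformly bounded in some neighborhood of $a$ and
satisfies
\begin{equation}\label{logder}
|g'(z)|\dist(z,K)\leq 4|g(z)|
\quad\text{for}\ g\in\mathcal G\ \text{and}\ z\in\C.
\end{equation}
Then $\mathcal G$ is locally uniformly bounded in $D(a,r)$.
\end{lemma}
\begin{proof}
We may take $a=0$ and $r=1$. Fix $\eps\in(0,1/2)$ such that
$\dimUB(K\cap D(0,2))<2-4\eps$. The letter $C$ will denote various
positive constants depending only on $K$, $\eps$ and the
family~$\mathcal G$. For $0<\delta\leq1$ we can cover $K\cap D(0,2)$ by
at most $C\delta^{4\eps-2}$ disks of radius~$\delta$. Doubling these
disks we see that $K_\delta:=\{z\in\D:\dist(z,K)<\delta\}$ satisfies
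\begin{equation}\label{area}
\area K_\delta\leq C\delta^{4\eps}.
\end{equation}

Let $g\in\mathcal G$. The function $u:=\log(1+|g|^2)$ is smooth,
non-negative and subharmonic, and~\eqref{logder} gives
\begin{equation}\label{grad}
|\nabla u|=\frac{2|gg'|}{1+|g|^2}\leq\frac{8}{\delta}
\quad\text{in}\ \D\setminus K_\delta.
\end{equation}
Let $b$ be a point where $(1-|z|)^3u(z)^\eps$ attains its maximum over
$\overline{\D}$, and put
\[
B:=u(b),\qquad h:=\frac{1-|b|}{3},\qquad V:=D(0,1-2h).
\]
The maximum equals $27h^3B^\eps$, so it suffices to show that
$h^3B^\eps\leq C$. We may thus assume that $h>0$ and $B\geq1$.

Put $s:=1-h$. By the choice of $b$ we have $u(z)\leq 27^{1/\eps}B$ for
$|z|=s$. Since $\Delta(u^2)=2|\nabla u|^2+2u\Delta u\geq2|\nabla u|^2$,
and since $\log(s/|z|)\geq h$ in~$V$, Green's formula yields
\begin{equation}\label{energy}
\begin{aligned}
2h\int_V|\nabla u|^2
&\leq\int_{D(0,s)}\Delta(u^2)\log\frac{s}{|z|}\\
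&=\int_0^{2\pi}u(se^{i\theta})^2\,d\theta-2\pi u(0)^2\leq CB^2.
\end{aligned}
\end{equation}
Now take $\delta:=B^{-1/2}$. We use~\eqref{grad} in
$V\setminus K_\delta$ and the Cauchy--Schwarz inequality in
$V\cap K_\delta$. In view of~\eqref{area} and~\eqref{energy} this gives
\begin{equation}\label{L1}
\int_V|\nabla u|
\leq\frac{8\pi}{\delta}+C\delta^{2\eps}\frac{B}{\sqrt h}
\leq\frac{CB^{1-\eps}}{h}.
\end{equation}

By hypothesis there exists $\rho>0$, independent of $g$, such that
$u(z)\leq C$ for $|z|\leq\rho$. Integrating outwards from this disk we
obtain
\[
u(te^{i\theta})\leq
C+\frac1\rho\int_0^{1-2h}|\nabla u(xe^{i\theta})|\,x\,dx
\quad\text{for}\ 0\leq t\leq 1-2h.
\]
We integrate this inequality over~$V$. Since $D(b,h)\subset V$, the
sub-mean value inequality and~\eqref{L1} show that
\[
\pi h^2B\leq\int_V u\leq C+C\int_V|\nabla u|\leq\frac{CB^{1-\eps}}{h}.
\]
Hence $h^3B^\eps\leq C$.
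\end{proof}

\section{Proof of Theorem~\ref{thm1}}\label{proof}
The function $\log M(r)$ is convex in $\log r$, and
$\log M(r)/\log r\to\infty$ as $r\to\infty$ because $f$ is
transcendental. So we can fix $R>0$ such that
\begin{equation}\label{R}
M(r)\geq2r\quad\text{and}\quad M(r)/r^9\ \text{is increasing}
\quad\text{for}\ r\geq R.
\end{equation}
Put $r_0:=R$ and $r_{n+1}:=M(r_n)$, so that $r_n\to\infty$. For integers
$m,n\geq0$ we consider the open sets
\[
G_{m,n}:=\{z:|f^n(z)|<r_{m+n}\}
\quad\text{and}\quad
G_m:=\bigcup_{n=0}^\infty G_{m,n}.
\]
The maximum principle gives
$G_{m,n}\subset G_{m,n+1}=f^{-1}(G_{m+1,n})$, and hence
\begin{equation}\label{inv}
G_0=f^{-n}(G_n)\quad\text{for}\ n\geq0.
\end{equation}
It also shows that if $G_{m,n}$ contains a Jordan curve, then it
contains the interior of that curve. By compactness the same holds
for~$G_m$. Thus all components of $G_{m,n}$ and of $G_m$ are simply
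connected.

The iterates tend to $\infty$ uniformly on the closed set
\[
A:=\C\setminus G_0=\{z:|f^n(z)|\geq r_n\ \text{for all}\ n\geq0\}.
\]
We put $K:=\partial A=\partial G_0$, so that $K\subset I(f)$. We shall
prove that $K\subset J(f)$ and $\dimP K=2$.

The set $A$ is the level $A_R(f)$ of~\cite{RS12}. It is known that
$A\neq\emptyset$, by a construction of Eremenko~\cite{Eremenko89} based
on Wiman--Valiron theory, and that $K\subset J(f)$;
see~\cite[Sections~2 and~4]{RS12}. We include proofs, since both facts
follow quickly from Lemma~\ref{koebe}. The first is a variant of
P\'olya's argument~\cite{Polya} on the growth of composite functions.
The second, including Lemma~\ref{unbounded}, is adapted from the proof
of~\cite[Theorem~1.2(b)]{RS12}.

\begin{lemma}\label{nonempty}
The set $K$ is not empty.
\end{lemma}
\begin{proof}
We show by induction on $n$ that $D(0,3r_m)\not\subset G_{m,n}$ for
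all~$m$. This is clear for $n=0$. Suppose that it holds for some $n$,
but that $D(0,3r_m)\subset G_{m,n+1}$ for some~$m$. Then $f$ maps
$D(0,3r_m)$ into $G_{m+1,n}$, and this set omits a point $w$ with
$|w|<3r_{m+1}$. As $|f(0)|\leq r_{m+1}$, we deduce from~\eqref{k2} that
\[
M(2r_m)\leq|w|+81|f(0)-w|\leq327r_{m+1}<2^9M(r_m),
\]
contrary to~\eqref{R}.

The compact sets $\{z:|z|\leq3R\}\setminus G_{0,n}$ are therefore
non-empty. They decrease with $n$, so $A\neq\emptyset$. Since
$0\notin A$, it follows that $K\neq\emptyset$.
\end{proof}

Let now $\zeta$ be any point of $K$. Then $|f^n(\zeta)|\geq r_n$, and we
define
\[
g_n(z):=\frac{f^n(z)}{f^n(\zeta)}-1.
\]
\begin{lemma}\label{unbounded}
The sequence $(g_n)$ is locally uniformly bounded in $G_0$, but it is
not uniformly bounded in any neighborhood of~$\zeta$.
\end{lemma}
\begin{proof}
For $n\geq N\geq1$ we have $|g_n|\leq2$ in $G_{0,N}$, which gives the
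first claim. Fix $z\in G_{0,N}$ and put $t_n:=\max\{|f^n(z)|,R\}/r_n$.
For $n\geq N$ we have $t_n<1$ and, by~\eqref{R},
\[
t_{n+1}\leq\frac{M(t_nr_n)}{M(r_n)}\leq t_n^9.
\]
Hence $|g_n(z)+1|\leq t_n\to0$. Thus $g_n\to-1$ in the open set $G_0$,
which meets every disk around~$\zeta$. If $(g_n)$ were uniformly bounded
in such a disk, Vitali's theorem would give $g_n(\zeta)\to-1$. But
$g_n(\zeta)=0$.
\end{proof}

The hypothesis on the Fatou components enters only in the next lemma.
\begin{lemma}\label{derivative}
We have $\zeta\in J(f)$, and the functions $g_n$ satisfy~\eqref{logder}.
\end{lemma}
\begin{proof}
Suppose that $D(\zeta,3r)\subset F(f)$ for some $r>0$, and choose
$w\in J(f)$. Lemma~\ref{koebe}, with $\Omega=F(f)$, shows that
$|f^n(z)-w|\leq81|f^n(\zeta)-w|$ for $z\in D(\zeta,2r)$. Since
$|f^n(\zeta)|\geq R$, the $g_n$ are then uniformly bounded in this disk,
contradicting Lemma~\ref{unbounded}. So $\zeta\in J(f)$.

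To prove~\eqref{logder} we may assume that $z\notin K$. The disk
$D:=D(z,\dist(z,K))$ does not meet $\partial A$ and thus lies either in
$G_0$ or in~$A$. In the first case $f^n(D)\subset G_n$ and
$f^n(\zeta)\notin G_n$, by~\eqref{inv}. In the second case the iterates
tend to $\infty$ uniformly in $D$, so that $f^n(D)\subset F(f)$, while
$f^n(\zeta)\notin F(f)$. In both cases~\eqref{k1} applies with
$w=f^n(\zeta)$ and gives
\[
|(f^n)'(z)|\dist(z,K)\leq4|f^n(z)-f^n(\zeta)|.
\]
It remains to divide by $|f^n(\zeta)|$.
\end{proof}

Since $\zeta\in K$ was arbitrary, we have $K\subset I(f)\cap J(f)$. We
claim that
\begin{equation}\label{local}
\dimUB(K\cap D(\zeta,3r))=2
\quad\text{for all}\ \zeta\in K\ \text{and}\ r>0.
\end{equation}
Suppose that this fails for some $\zeta$ and $r$, and choose
$a\in G_0\cap D(\zeta,r)$. Then $\dimUB(K\cap D(a,2r))<2$. By
Lemmas~\ref{unbounded} and~\ref{derivative}, the functions $g_n$ satisfy
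the hypotheses of Lemma~\ref{bounded}. They are therefore locally
uniformly bounded in $D(a,r)$. As this disk contains $\zeta$, we have a
contradiction to Lemma~\ref{unbounded}.

The proof ends with the usual Baire category argument;
cf.~\cite[Chapter~3]{Falconer}. Let $K$ be covered by bounded sets
$X_1,X_2,\dots$. Since $K$ is closed and non-empty, some
$\overline{X_j}$ contains a non-empty relatively open subset of~$K$.
By~\eqref{local} we have $\dimUB X_j=\dimUB\overline{X_j}=2$. Thus
$\dimP K=2$ by~\eqref{packing}, and Theorem~\ref{thm1} is proved.\qed

\begin{remark}
The set $K$ lies in the fast escaping set $A(f)$ of Bergweiler and
Hinkkanen~\cite{BH}, so the proof gives $\dimP(A(f)\cap J(f))=2$.
Multiply connected Fatou components also lie in $A(f)$;
see~\cite[Section~4]{RS12}. Hence Corollary~\ref{cor1} holds for $A(f)$
as well.
\end{remark}

\begin{remark}
In~\cite{Bergweiler12} the passage from box dimension to packing
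dimension is made by quoting a statement about backward invariant
subsets of~$J(f)$. Backward invariance alone does not suffice for this
step, since the backward orbit of a non-exceptional point of $J(f)$ is
countable and dense in~$J(f)$. The issue does not arise above because
$K$ is closed.
\end{remark}

\end{document}
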